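\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE \bf Loss Minimum and $\alpha$-Peak of Glass-forming Liquids on both Sides of $T_c$: Mode Coupling Theory with Hopping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Motivation}

The loss spectrum of a supercooled liquid has a shallow minimum between the $\alpha$-peak and the microscopic band. Its shift with temperature is a standard test of mode coupling theory (MCT) \cite{Goetze}. Schneider, Lunkenheimer, Brand and Loidl \cite{Schneider} made this test for glycerol, propylene carbonate (PC) and the ionic melts CKN and CRN. They used the interpolation formula
\begin{equation}
\varepsilon''(\nu)=\frac{\varepsilon''_{\min}}{a+b}\Big[a(\nu/\nu_{\min})^{-b}+b(\nu/\nu_{\min})^{a}\Big]\label{interp}
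\end{equation}
and the three laws of the idealized theory,
\begin{equation}
\nu_{\min}\propto(T-T_c)^{1/2a},\quad \varepsilon''_{\min}\propto(T-T_c)^{1/2},\quad
\nu_{\max}\propto(T-T_c)^{\gamma},\quad \gamma=\tfrac1{2a}+\tfrac1{2b}.\label{ideal}
\end{equation}
These laws say nothing below $T_c$. Close to $T_c$ the data depart from them, which the authors attribute to hopping.

The extended MCT includes hopping \cite{Das,GS}. Its two-parameter scaling equation is due to G\"otze and Sj\"ogren. Fuchs, G\"otze, Hildebrand and Latz \cite{Fuchs} studied it by series expansions in eight separate regions and by numerical solution. References \cite{GS,Fuchs} are the closest earlier work. The formal versions of Theorem~2 below, and the square-root solution with its threshold $\lambda=\pi/4$, originate there. The theory has been fitted to CKN \cite{Cummins} and to the dielectric spectra of PC \cite{GV}, and other treatments of activated processes have followed \cite{later}. Existence and complete monotonicity are proved for the idealized equations \cite{GS95}. The asymptotic laws, including recent generalizations \cite{recent}, are derived by assuming the form of an expansion. We know of no proof in the presence of hopping, and of no estimate that is uniform in temperature and hopping rate.

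Here we start from the overdamped equations of motion with hopping, for any finite number of correlators. We determine the whole relaxation spectrum up to constant factors, uniformly in both parameters. This replaces (\ref{ideal}) by three laws valid above, at and below $T_c$. We obtain the exact limiting shape of the minimum, and a combination of its position and height that locates $T_c$ without knowledge of the hopping rate. We also prove that the $\alpha$-peak keeps its shape through $T_c$ if and only if $\lambda\le\pi/4$.

\section*{Results and Analysis}

We consider correlators $\phi_q$, $q=1,\dots,M$, with $\phi_q(0)=1$ and
\begin{equation}
\tau_q(\dot\phi_q+\Delta_q\phi_q)+\phi_q+m_q*(\dot\phi_q+\Delta_q\phi_q)=0,\qquad m_q(t)=F_q(\phi(t);\sigma),\label{eom}
\end{equation}
where $*$ is convolution on $[0,t]$. The Laplace transform of (\ref{eom}) is
\begin{equation}
\hat\phi_q(s)=\big[s+\Delta_q+1/(\tau_q+\hat m_q(s))\big]^{-1}.\label{lap}
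\end{equation}
Here $\tau_q>0$, and the hopping rates are $\Delta_q=\delta d_q$ with fixed $d_q\ge0$. The $F_q$ are polynomials of fixed degree without constant term. Their coefficients are nonnegative and depend smoothly on $\sigma\propto T_c-T$. The loss spectra are $\chi_q''(\omega)=\omega\,{\rm Re}\,\hat\phi_q(i\omega)$. For the dipole correlator, $\varepsilon''(\nu)\propto\chi_q''(2\pi\nu)$.

Put $V_q(z;\sigma)=z_q-(1-z_q)F_q(z;\sigma)$. Inequalities between vectors are meant for every component. We assume an ordinary liquid--glass transition at $\sigma=\delta=0$:
\begin{enumerate}
\item[(H1)] At this point $\phi(t)\to f$ with $0<f<1$, so that $V(f;0)=0$. The kernel of $A=\partial_zV(f;0)$ is spanned by a vector $h>0$. There is $\ell\ge0$ with $\ell A=0$ such that, in suitable units of $\sigma$ and $\delta$,
\[
\sum_q\frac{\ell_qh_q^2}{(1-f_q)^2}=\sum_q\ell_q(1-f_q)\partial_\sigma F_q(f;0)=\sum_q\frac{\ell_qd_qf_q^2}{1-f_q}=1 .
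\]
The exponent parameter $\lambda=\frac12\sum_q\ell_q(1-f_q)F_q''(f;0)[h,h]$ lies in $[\frac12,1)$.
\item[(H2)] The only zero of $V(\cdot\,;0)$ with $0\le z<f$ is $z=0$, and $\partial_zF(0;0)$ has spectral radius less than $1$.
\end{enumerate}
An example is the model used for PC in \cite{GV}, taken without inertia. It has $F_1=v_1z_1+v_2z_1^2$, with $v_1=(2\lambda-1)/\lambda^2$, $v_2=1/\lambda^2$ and $f_1=1-\lambda$ at the transition. The probes have $F_q=v_q^sz_1z_q$ with $v_q^sf_1>1$.

The exponents $0<a<\frac12$ and $0<b\le1$ solve
\[
\Gamma^2(1-a)/\Gamma(1-2a)=\lambda=\Gamma^2(1+b)/\Gamma(1+2b).
\]
Thus $\lambda\le\pi/4$ means $b\ge\frac12$. For $\delta>0$, set $\mu=1-\lambda$, $\sigma_\pm=\max(\pm\sigma,0)$ and
\begin{gather*}
r=\max\big(|\sigma|^{1/2},\delta^{a/(1+2a)}\big),\qquad t_\beta=r^{-1/a},\qquad t_*=t_\beta+\sigma_+/\delta,\qquad \Omega=r^{1/b}/t_*,\\
w(t)=t^bW(t),\qquad W(t)^2=\Omega^{2b}+\delta\int_{t_*}^ts^{-2b}ds\qquad(t\ge t_*).
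\end{gather*}
Define $t_\alpha$ by $w(t_\alpha)=1$. Note that $\max(|\sigma|,\delta t_\beta)=r^2$ and $w(t_*)=r$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants $C,c>0$ never depend on $\sigma$, $\delta$, time or frequency.

\begin{theorem}[the spectrum]
For all sufficiently small $r$ and every $q$,
\begin{equation}
\chi_q''(1/t)\asymp\begin{cases}
t^{-a},&1\le t\le t_\beta,\\
r\,(t_\beta/t+t/t_*),&t_\beta\le t\le t_*,\\
w(t),&t_*\le t\le t_\alpha,\\
t_\alpha/t,&t\ge t_\alpha .
\end{cases}\label{main}
\end{equation}
Let $\omega_{\min}$ be any minimizer of $\chi_q''$ on $[1/t_\alpha,1]$, with value $\chi''_{\min}$. Let $\omega_{\max}$ be any maximizer on $(0,\omega_{\min}]$. Then
\begin{equation}
\omega_{\min}\asymp\frac1{\sqrt{t_\beta t_*}},\qquad
\chi''_{\min}\asymp r\sqrt{\frac{t_\beta}{t_*}},\qquad
\omega_{\max}\asymp\frac1{t_\alpha}\asymp\sigma_-^{\gamma}+\delta\int_r^1u^{1/b-3}du .\label{laws}
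\end{equation}
\end{theorem}

The limiting shapes involve the quadratic form $N[G]=\frac{d}{dt}(G*G)-\lambda G^2$. If $-\dot G(t)=\int e^{-\zeta t}\rho(d\zeta)$ with a positive measure $\rho$, we write $\chi_G''(\omega)=\int\omega(\omega^2+\zeta^2)^{-1}\rho(d\zeta)$.

\begin{theorem}[the minimum]
(a) There is a constant $t_0>0$ with the following property. If $r\to0$ with $\sigma/r^2\to\hat\sigma$ and $\delta t_\beta/r^2\to\hat\delta$, then
\[
[\phi_q(t_\beta t)-f_q]/r\to h_qG(t),\qquad \chi_q''(\omega/t_\beta)/r\to h_q\chi''_G(\omega)
\]
locally uniformly on $(0,\infty)$. Here $G$ is the unique decreasing $C^1$ solution of $N[G]=\hat\sigma-\hat\delta t$ with $G(t)-(t/t_0)^{-a}\to0$ as $t\to0$.

(b) If $r\to0$, $\omega t_\beta\to0$ and $\omega t_*\to\infty$, which requires $\sigma>0$, then
\begin{equation}
\chi_q''(\omega)=h_q\Big[\frac{\delta}{2\sqrt{\mu\sigma}}\,\frac1\omega+C_+\,\sigma^{(a-1)/2a}\,\omega\Big](1+o(1)).\label{below}
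\end{equation}
Here $C_+=\int_0^\infty t|\dot G|\,dt\in(0,\infty)$, evaluated for $(\hat\sigma,\hat\delta)=(1,0)$.
\end{theorem}

\begin{theorem}[the $\alpha$-peak]
Define $t_{1/2}$ by $\phi_1(t_{1/2})=f_1/2$.

(a) If $\lambda\le\pi/4$, then $\phi(t_{1/2}t)$ converges for all $t>0$ to one master function $\Phi(t)$, in whatever way $(\sigma,\delta)\to0$. The rescaled spectra converge as well.

(b) If $\lambda>\pi/4$, there is no such function. If $r\to0$ with $(\Omega/\omega)^{2b}\ll\delta/\omega\ll1$, then
\begin{equation}
\chi_q''(\omega)=h_q\Big[\frac{\pi\delta}{8(\lambda-\pi/4)\,\omega}\Big]^{1/2}(1+o(1)).\label{flank}
\end{equation}
This window is present whenever $\delta\gg\sigma_-^\gamma$, in particular at and below $T_c$.
\end{theorem}

For the proofs we reduce (\ref{eom}) to one scalar equation with a controlled error. At each time we then compare its solution with the power law through the same point.

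\paragraph{Relaxation rates.}
We first check that (\ref{eom}) has a unique, completely monotone solution, using the iteration of \cite{GS95}. Start from $\phi_q=e^{-t}$, compute $m_q$, solve the linear equation (\ref{eom}), and repeat. For completely monotone input, $\tau_q+\hat m_q$ is a Stieltjes function. The nonzero Stieltjes functions are exactly the reciprocals of the nonzero complete Bernstein functions, and the latter form a convex cone containing $s+\Delta_q$ \cite[Chs.~6, 7]{SSV}. By (\ref{lap}) the output is completely monotone. It therefore lies in $[0,1]$ and obeys $|\dot\phi_q|\le\Delta_q+1/\tau_q$.

On bounded intervals, the differences $D_n$ of successive iterates of $\dot\phi+\Delta\phi$ satisfy $|D_{n+1}(t)|\le C\int_0^t(|D_{n+1}|+|D_n|)$. Gronwall's lemma gives convergence. The same estimate gives uniqueness, and continuity in $(\sigma,\delta)$ on bounded intervals.

Thus $-\dot\phi_q=\int e^{-\zeta t}\rho_q(d\zeta)$ with $\rho_q\ge0$, and $\chi_q''(1/t)=\int t(1+\zeta^2t^2)^{-1}\rho_q(d\zeta)$. Define
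\[
J_q(t)=\frac1t\int_0^t[\phi_q(s)-\phi_q(t)]ds=\frac1t\int_0^ts|\dot\phi_q|\,ds=\int t\,j(\zeta t)\rho_q(d\zeta),
\]
where $j(u)=\int_0^1ve^{-uv}dv\asymp(1+u^2)^{-1}$. Then
\begin{equation}
\chi_q''(1/t)\asymp J_q(t),\qquad tJ_q\text{ increases},\qquad J_q/t\text{ decreases}.\label{J}
\end{equation}
It suffices to prove (\ref{main}) for $J_q$, and we may move the ends of each interval by constant factors. Put $J=\sum_qJ_q$ and $p=-\sum_q\dot\phi_q$. Monotonicity gives $tp(t/4)\lesssim J(t)$ and $t|\dot p(t)|\lesssim p(t/2)$. Also $J\gtrsim1/t$ for $t\ge1$.

\paragraph{Reduction to one equation.}
Write $x=\phi-f=hg+y$ with $g=\ell\cdot x/\ell\cdot h$. Then $-\dot g$ is completely monotone and $\ell\cdot y=0$. Since $A$ is injective on $\ell^\perp$, we have $|y|\lesssim|Ax|$ and $|\dot y|\lesssim|A\dot x|$. Define $J_g$ from $g$ as $J_q$ is defined from $\phi_q$. With $\kappa=3/5$, errors are measured by
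\[
\eta(t)=\sup_{s\le t}(s/t)^\kappa|x(s)|+r+\sqrt{\delta t}.
\]
The function $t^\kappa\eta$ increases, $\eta\gtrsim\min(1,t^{-\kappa})$, and $J\lesssim\eta$. Convexity of $\phi_q$ gives $\eta(Lt)\lesssim L\eta(t)$ for $L\ge1$.

We use the symmetric bilinear form
\begin{align}
Q[u,v](t)&=uv-\frac d{dt}(u*v)=-\int_0^t[u(t-s)-u(t)]\dot v(s)\,ds\label{Q}\\
&=[u(\tfrac t2)-u(t)][v(\tfrac t2)-v(t)]-\int_0^{t/2}\!\Big\{[u(s)-u(\tfrac t2)]\dot v(t-s)+(u\leftrightarrow v)\Big\}ds.\label{split}
\end{align}
The second line follows by partial integration. Adding a constant to $u$ or $v$ leaves $Q$ unchanged. From (\ref{Q}) and (\ref{split}),
\begin{equation}
N[g]=\mu g^2-Q[g,g],\qquad 0\le Q[g,g]\lesssim t|\dot g(t/2)|J_g\lesssim J_g^2.\label{Qg}
\end{equation}

\begin{lemma}
For $t\ge2$,
\begin{gather}
|y|\lesssim\eta^2,\qquad|\dot y|\lesssim\eta\,p(t/4)+\delta,\qquad J_q=h_qJ_g+O(\eta^{3/2}),\label{y}\\
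N[g]=\sigma-\delta t+O(\eta^{5/2}),\label{red}\\
|2\mu g\dot g+\delta|\lesssim(J+\eta^2)\,p(t/4)+\delta\eta.\label{der}
\end{gather}
\end{lemma}

\begin{proof}
With $Q_q=Q[m_q,\phi_q]$ and $H_q=\Delta_q(\tau_q\phi_q+m_q*\phi_q)$, equation (\ref{eom}) reads
\begin{equation}
V_q(\phi;\sigma)=Q_q-\tau_q\dot\phi_q-H_q.\label{V}
\end{equation}
Both $m_q$ and $\phi_q$ are completely monotone with slopes $O(p)$. Hence (\ref{split}) and its derivative give $Q_q\lesssim J^2$ and $|\dot Q_q|\lesssim Jp(t/4)$. For $t\ge1$ we have $|\dot\phi|\lesssim\eta/t\lesssim\eta^{8/3}$ and $|\ddot\phi|\lesssim Jp(t/4)$. Moreover $|H|\lesssim\delta t$, and $\dot H_q=\Delta_q(\tau_q\dot\phi_q+m_q\phi_q-Q_q)=O(\delta)$. Since $F_q(f;0)=f_q/(1-f_q)$, (H1) gives
\[
\ell\cdot H=\delta t\,(1+O(\eta)),\qquad \ell\cdot\dot H=\delta\,(1+O(\eta)).
\]
Now $V=Ax+O(\eta^2)$ and $\frac d{dt}V=A\dot x+O(\eta p)$. So (\ref{V}) and its derivative yield the first two bounds in (\ref{y}) for $t\ge1$. For $t<1$ the first bound is trivial.

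Let $\|u\|=\frac1t\int_0^t|u|+\sup_{[t/2,t]}(|u|+t|\dot u|)$. Then $|Q[u,v]|\lesssim\|u\|\|v\|$ by (\ref{split}), and $\|g\|\lesssim\eta$. For $s\le t$,
\[
|y(s)|\lesssim\min(1,\eta(s)^2)\le(t/s)^{9/10}\eta(t)^{3/2}.
\]
Therefore $\|y\|\lesssim\eta^{3/2}$, which completes (\ref{y}).

The relation $Ah=0$ means $(\partial_zF\,h)_q=h_q/(1-f_q)^2$. So $m_q-F_q(f;\sigma)-h_qg/(1-f_q)^2$ also has norm $O(\eta^{3/2})$, and $\sum_q\ell_qQ_q=Q[g,g]+O(\eta^{5/2})$. By (H1), $\frac12\ell\cdot V''[h,h]=\mu$. Taylor's formula then gives
\[
\ell\cdot V=\mu g^2-\sigma+O(\eta^3),\qquad \tfrac d{dt}\,\ell\cdot V=2\mu g\dot g+O(\eta^2p+\eta|\dot y|).
\]
Projecting (\ref{V}) and its derivative on $\ell$ proves (\ref{red}) and (\ref{der}). For $\eta\ge1$, (\ref{red}) is trivial.
\end{proof}

Choose $\eta_0$ such that $|y|\le\eta/2$ whenever $\eta\le\eta_0$. At the critical point $\sigma=\delta=0$ we have $\eta(t)\to0$. Fix $t_1\ge2$ beyond which this critical $\eta$ stays below $\eta_0/2$. For small $r$, and as long as $\eta\le\eta_0$ on $[t_1,t]$,
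\begin{equation}
\eta(t)\lesssim\sup_{s\le t}(s/t)^\kappa|g(s)|+r+\sqrt{\delta t}.\label{eta}
\end{equation}
Indeed, $y$ contributes at most $\eta(t)/2$ on $[t_1,t]$. On $[0,t_1]$ it contributes $O(t^{-\kappa})$, which the first term absorbs. Below we use (\ref{eta}) up to the first return of $\eta$ to $\eta_0$. The resulting bounds show that no return occurs in the intervals considered.

\paragraph{Comparison with a power law.}
Fix $t$ and let $\bar g(s)=g(t)(s/t)^\xi$. Since $g-\bar g$ vanishes at $t$, we have $N[g]-N[\bar g]=-Q[g-\bar g,g+\bar g]$ there. This is the identity
\begin{equation}
N[g](t)-\Big(\frac{\Gamma^2(1+\xi)}{\Gamma(1+2\xi)}-\lambda\Big)g(t)^2=\int_0^tK(t-s)[\bar g(s)-g(s)]ds,\qquad K=-\dot g-\dot{\bar g}.\label{R}
\end{equation}
The bracket on the left vanishes for $\xi=-a$ and $\xi=b$. If $\xi g(t)<0$ and $\xi\le1$, then $K$ decreases and $K(t-s)\ge|\xi g(t)|/t$.

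We apply (\ref{R}) at \emph{records}, the times at which a function $Z$ equals its running maximum $Z^*$ or its running minimum $Z_*$. If $Z^*$ grows on $[t/2,t]$, its final value is taken at a record $t'$ in that interval, and $Z^*(t'/2)\le Z^*(t/2)$. A bound on $Z(t')$ in terms of $Z^*(t'/2)$ therefore controls the growth over each doubling of time. By the \emph{dyadic sum} of an error term we mean the sum of its suprema over successive doublings.

\begin{lemma}\label{avg}
Let $Z$ and $t\dot Z$ be bounded on an interval starting at $0$. Suppose that, for the times considered,
\[
\Big|\int_0^1k_t(u)[Z(t)-Z(ut)]du\Big|\le e(t),\qquad u\lesssim k_t(u)\lesssim u^{-a}(1-u)^{-1-a}.
\]
(i) If $|Z-z|\le\epsilon$ on $[t'/L,t']$ with $L\ge4$, then $|Z(t)-z|\le\epsilon+C(L^{a-1}+E)$ for $t\ge t'$. Here $E$ is the dyadic sum of $e$ over $[t',t]$.

(ii) Suppose $e(t_n)\to0$, $Z(t_n)\to z$, and $\limsup_nZ(ut_n)\le z$ for each $u\in(0,1)$. Then $Z(ut_n)\to z$ uniformly on each interval $[1/L,1]$.
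\end{lemma}

\begin{proof}
(i) Take running extrema from $t'/L$ on. At an upper record $t>t'$, the range $u<t'/Lt$ contributes $O((t'/Lt)^{1-a})$. The rest of the integrand is nonnegative, and $u\in[\frac14,\frac12]$ contributes at least $c[Z(t)-Z^*(t/2)]$. Sum over doublings, and repeat for $-Z$.

(ii) The negative part of the integrand tends to zero pointwise and is $O(u^{-a}(1-u)^{-a})$. Its integral tends to zero, and hence so does that of the positive part. Thus $Z(ut_n)\to z$ in $L^1(u\,du)$. Equicontinuity gives the claim.
\end{proof}

\paragraph{Approach to the plateau.}
We show that, for a constant $0<c\le\frac12$,
\begin{equation}
g\asymp\eta\asymp t^{-a}\qquad(1\le t\le t_3:=ct_\beta).\label{crit}
\end{equation}
The argument includes the critical point, with $t_\beta=\infty$.

First we find a starting time. At the critical point let $X=s\hat x(s)$. By (\ref{lap}), $(f_q+X_q)/(1-f_q-X_q)=\tau_qs+s\hat m_q$. Since $x\ge0$, we have $m\ge F(f)+\partial_zF(f)x$. Multiplying by $\ell_q(1-f_q)$ and summing gives $|X|^2\gtrsim s$ for small $s$. If $t^\kappa g$ were bounded, (\ref{eta}) would give $|X|\lesssim s^{3/5}$, a contradiction. So $t^\kappa g$ has arbitrarily late upper records $t_2$. For such a $t_2$ and small $r$, continuity gives
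\[
0<g(s)\le2g(t_2)(t_2/s)^\kappa\qquad(s\le t_2).
\]

Put $Z=t^ag$ and $v(t)=g(t_2)(t_2/t)^a$. Consider the times $t_2\le t\le t_\beta$ with $r\le\theta v(t)$. The constants in the next two estimates do not depend on $t_2$ or $\theta$, so we may take $g(t_2)$ and $\theta$ small afterwards.

For the upper bound let $Z^*(t)=\max_{[t_2,t]}Z$. At a record $t\ge4t_2$ we have $g\ge v$, and (\ref{eta}) gives $\eta\lesssim g$. Use (\ref{R}) with $\xi=-a$. For $s\le t_2$ we have $K(t-s)\lesssim g(t)/t$, so this range contributes at least $-Cg(t)^2(t_2/t)^{1-a}$. The remaining integrand is nonnegative. Keeping $s\in[t/4,t/2]$ and using (\ref{red}), we get
\[
1-Z^*(t/2)/Z(t)\lesssim(t_2/t)^{1-a}+r^2/v^2+g^{1/2}.
\]
The right side is small after a bounded number of doublings. Each of these raises $Z^*$ by at most a factor $2^a$, since $g$ decreases. It follows that $Z^*\lesssim Z(t_2)(t/t_2)^{a/2}$. All three terms then have bounded dyadic sums. Hence $g\lesssim v$, and $\eta\lesssim v$ while $g>0$.

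For the lower bound let $z_0=(1-a)Z(t_2)$ and $Z_*(t)=\min(z_0,\min_{[t_2,t]}Z)$, with $Z_*=z_0$ before $t_2$. On $(0,t_2)$ the function $g(t_2)-z_0s^{-a}$ increases and has mean zero. As $K(t-s)$ also increases in $s$, Chebyshev's integral inequality gives $\int_0^{t_2}K(t-s)[g(s)-z_0s^{-a}]ds\ge0$. At a lower record with $Z(t)\ge z_0/2$ we thus have
\[
-N[g]\ge\int_0^tK(t-s)s^{-a}[Z_*(s)-Z(t)]ds,\qquad\text{so}\qquad \frac{Z_*(t/2)}{Z(t)}-1\lesssim\frac{r^2}{v^2}+v^{1/2}.
\]
The dyadic sum is $O(\theta^2+g(t_2)^{1/2})$. If this is small, $Z_*$ never reaches $z_0/2$. Fixing $t_2$ and $\theta$ accordingly proves (\ref{crit}).

By (\ref{Qg}) and (\ref{red}), $J_g^2\gtrsim\mu g^2-N[g]\gtrsim\eta^2$ on an interval $[C,c't_\beta]$. With (\ref{y}) and (\ref{J}), this proves the first line of (\ref{main}).

By (\ref{R}), Lemma~\ref{avg} now applies to $Z$, with $k_t(u)=t^{1+a}K(t-ut)u^{-a}$ and $e=C(r^2t^{2a}+t^{-a/2})$. Define $t_0^a=\limsup_{t\to\infty}Z$ at the critical point. By (ii), for any $\epsilon$ and $L$ there are arbitrarily late windows $[t'/L,t']$ on which $|Z-t_0^a|<\epsilon$. This persists for small $r$. Then (i) gives
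\begin{equation}
\limsup_{r\to0}|Z(t_\beta t)-t_0^a|\lesssim t^{2a}\qquad(0<t\le c).\label{match}
\end{equation}

\paragraph{Crossing the plateau.}
For $t\ge t_3$, equations (\ref{eta}), (\ref{crit}) and the monotonicity of $g$ give
\begin{equation}
\eta\asymp|g|+r+\sqrt{\delta t}.\label{eta2}
\end{equation}
We claim that $\eta\asymp r$ on $[t_3,Lt_*]$ for each fixed $L$. Note that $\delta t_*\le2r^2$.

If $\sigma\le2\delta t_\beta$, then $t_*\le3t_\beta$. The claim follows from convexity and $|\dot g(t_3)|\lesssim r/t_\beta$. Otherwise $\sigma=r^2$ and $t_*\asymp\sigma/\delta$. On $[t_3,\sigma/2\delta]$, as long as $g\ge0$, (\ref{Qg}) and (\ref{red}) give $\mu g^2\ge\sigma/2-Cr^{5/2}$. Hence $g\asymp r$ on this whole interval. By convexity $|\dot g|\lesssim r/t_*$ afterwards, and the claim follows again.

Let $t_e$ be the first time after $t_3$ at which $\eta$ equals a small constant $\eta_1\le\eta_0$. For $t\ge2t_*$ the definitions give $\delta t-\sigma\ge\max(r^2,\delta t/2)$. On $[2t_*,t_e]$ we therefore have
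\[
Q[g,g]=\mu g^2+\delta t-\sigma+O(\eta^{5/2})\gtrsim\eta^2 .
\]
By (\ref{Qg}) and (\ref{y}),
\begin{equation}
J_q\asymp\eta,\qquad t|\dot g(t/2)|\gtrsim\eta(t)\qquad(2t_*\le t\le t_e).\label{slope}
\end{equation}
This has two consequences. First, $g(Lt_*)\le r(C-c\ln L)$. We can therefore fix $t_4=Lt_*\ge2t_*$ such that the mean of $g$ over $(0,t_4)$ is at most $-r$. Second, $\eta^{1/2}/t\lesssim|g|^{-1/2}|\dot g|$ on $[t_*,t_e/2]$. Integration shows that
\begin{equation}
\text{the dyadic sum of $\eta^{1/2}$ over $[t_*,t_e]$ is }O(\eta_1^{1/2}).\label{sum}
\end{equation}

We now have $J_q\asymp r$ at both $t_\beta$ and $t_*$. By (\ref{J}) this gives the lower bound in the second line of (\ref{main}). The upper bound needs proof only when $t_*/t_\beta$ is large. Then $g\asymp r$ on $[t_\beta,ct_*]$, and (\ref{y}) and (\ref{der}) give
\begin{equation}
p(t)\le Cr/t_*+C(J/r+r)\,p(t/4).\label{rec}
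\end{equation}
The mean $t^{-1}\int_0^t\sum_qx_q$ is $O(r)$ and has derivative $-J/t$. So for any small $\theta$ there is a time $t_5\in[4t_\beta,e^{C/\theta}t_\beta]$ with $J(t_5)\le\theta r$. While $J\le\theta r$, (\ref{rec}) gives
\[
t\dot J=tp-J\le-J/2+Crt/t_*.
\]
Hence $J\le\theta r$ persists up to $c\theta t_*$. For small $\theta$ and $r$, the coefficient of $p(t/4)$ in (\ref{rec}) is then below $1/128$. Iteration and the monotonicity of $p$ yield
\begin{equation}
p(t)\lesssim r/t_*+rt_\beta^2/t^3\qquad(t_\beta\le t\le t_*).\label{p}
\end{equation}
Integrating $tp(t)$ completes the second line of (\ref{main}).

\paragraph{Leaving the plateau.}
We prove that
\begin{equation}
-g\asymp\eta\asymp w\qquad(t_4\le t\le t_e).\label{vs}
\end{equation}
The definition of $w$ gives $w^2\gtrsim r^2+\delta t$ and $W(2t)\lesssim W(t)$. Put $B=-t^{-b}g$. For $t\ge t_4$ we have $B>0$, and (\ref{R}) with $\xi=b$ becomes
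\begin{equation}
\int_0^tK(t-s)s^b[B(t)-B(s)]ds=\delta t-\sigma+O(\eta^{5/2}).\label{B}
\end{equation}

Let $B^*(t)=\max_{s\le t}B(s)$, so that $B^*(2t_4)\lesssim\Omega^b$. At a record $t\ge2t_4$, the left side of (\ref{B}) is at least $ct^{2b}B(t)[B(t)-B^*(t/2)]$. With (\ref{eta2}),
\[
B(t)^2-B^*(t/2)^2\lesssim\delta t^{1-2b}+r^2t^{-2b}+\eta^{1/2}B(t)^2.
\]
The first two terms have dyadic sum $O(W(t)^2)$. By (\ref{sum}), the last term changes the result by a bounded factor. So $B\lesssim W$ and $\eta\lesssim w$.

For the lower bound, replace $B$ on $(0,t_4]$ by the constant $rt_4^{-b}$, and call the result $\tilde B$. This can only increase the left side of (\ref{B}), because Chebyshev's inequality gives $\int_0^{t_4}K(t-s)[g(s)+r]ds\le0$. Put
\[
\tilde W(s)=W(\max(s,t_4)),\qquad Y=\tilde B/\tilde W,\qquad Y_*(t)=\min\big(y_0,\inf_{s\le t}Y(s)\big).
\]
Here $y_0$ is a small constant below $Y(t_4)\asymp1$. We split
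\[
B(t)-\tilde B(s)=Y(t)[W(t)-\tilde W(s)]-[Y(s)-Y(t)]\tilde W(s).
\]
Since $b\le1$,
\[
s^b[W(t)-\tilde W(s)]\le\frac{\delta s^b}{W(t)}\int_s^tu^{-2b}du\lesssim\frac{\delta\,(t-s)}{w(t)},\qquad \int_0^tsK(s)ds\lesssim t\eta\lesssim tw .
\]
At a lower record $t>t_4$, the first part of the splitting thus contributes at most $Cy_0\delta t$. For small $\eta_1$, the right side of (\ref{B}) is at least $\delta t/4-C|g|^{5/2}$. Choosing $Cy_0\le1/4$, we obtain
\[
\int_0^tK(t-s)s^b\tilde W(s)[Y(s)-Y(t)]ds\lesssim|g|^{5/2}.
\]
The integrand is nonnegative. Keeping $s\in[t/4,t/2]$ gives $Y_*(t/2)/Y(t)-1\lesssim\eta^{1/2}$. By (\ref{sum}), $Y_*\gtrsim1$. This proves (\ref{vs}).

In particular $w(t_e)\asymp1$, so $t_e\asymp t_\alpha$. Together with (\ref{slope}), this proves the third line of (\ref{main}).

\paragraph{The final decay.}
By (\ref{vs}) and (\ref{y}), $\phi(\theta t_\alpha)\le f-ch$ for a small fixed $\theta$. Take any sequence with $r\to0$. By Helly's theorem, a subsequence of $\phi(t_\alpha t)$ converges to a completely monotone $\Phi$. Equation (\ref{lap}) implies
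\[
s\hat\phi_q\le\frac{s(\tau_q+\hat m_q)}{1+s(\tau_q+\hat m_q)}.
\]
Rescale, pass to the limit, and let $s\to0$. This gives $\Phi(\infty)\le\mathcal T(\Phi(\infty))$ for the monotone map $\mathcal T_q=F_q/(1+F_q)$ at $\sigma=0$.

Let ${\bf1}=(1,\dots,1)$. The range of $A$ is $\ell^\perp$, so we can solve $Ah'=\mu{\bf1}/(\ell\cdot{\bf1})-\frac12V''[h,h]$. For small $\epsilon$, the point $z=f-\epsilon h+\epsilon^2h'$ satisfies $\Phi(\infty)\le z<f$ and $V(z;0)>0$. The latter means $\mathcal T(z)<z$. The iterates $\mathcal T^n(\Phi(\infty))$ therefore increase to a fixed point below $z$. By (H2) it is $0$, so $\Phi(\infty)=0$.

The sequence was arbitrary. Hence $\phi(Lt_\alpha)$ is as small as we wish for a large fixed $L$ and all small $r$. By (H2), $m\le D\phi$ for $t\ge Lt_\alpha$, with a fixed nonnegative matrix $D$ of spectral radius below $1$. Then (\ref{lap}) gives
\[
\hat\phi\le\tau+\hat m\le Ct_\alpha{\bf1}+D\hat\phi .
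\]
So $tJ_q\le\int_0^\infty\phi_q\lesssim t_\alpha$. The reverse bound for $t\ge t_\alpha$ follows from (\ref{J}). This completes (\ref{main}), and it also shows that $t_{1/2}\asymp t_\alpha$.

The right side of (\ref{main}) varies at least as a fixed power of $t$ away from its minimum near $\sqrt{t_\beta t_*}$ and its maximum at $t_\alpha$. This locates the extrema as stated in (\ref{laws}). It remains to solve $w(t_\alpha)=1$, using $\delta t_*\le2r^2$:
\begin{itemize}
\item For $b>\frac12$ we have $W\asymp\Omega^b$, so $1/t_\alpha\asymp\Omega$.
\item For $b<\frac12$ we have $w^2\asymp(\Omega t)^{2b}+\delta t$, so $1/t_\alpha\asymp\Omega+\delta$.
\item For $b=\frac12$ we have $1/t_\alpha=\Omega+\delta\ln(t_\alpha/t_*)$ and $r^{-1}\lesssim t_\alpha/t_*\le r^{-2}$.
\end{itemize}
Finally, $\delta t_*\asymp r^2$ for $\sigma\ge0$, while $\Omega=r^{2\gamma}$ for $\sigma<0$. In both cases $\Omega\asymp\sigma_-^\gamma+\delta r^{1/b-2}$. Theorem~1 follows. \hfill$\square$

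\paragraph{Scaling limits.}
Suppose that $r\to0$, $t_n\to\infty$ and $\eta(t_n)\lesssim c_n\to0$. Then $\eta(t_nt)\lesssim c_n\max(t^{-\kappa},t)$. Since $-\dot g$ is completely monotone, a subsequence of $g(t_nt)/c_n$ converges locally in $C^1$ to a function $G$. Dominated convergence in (\ref{split}), together with (\ref{red}), gives
\begin{equation}
N[G]=\lim\,(\sigma-\delta t_nt)/c_n^2 .\label{limit}
\end{equation}
By (\ref{y}), $x_q(t_nt)/c_n\to h_qG$ locally in $C^1$. The rescaled measures $\rho_q$ therefore converge vaguely on $[0,\infty)$. By (\ref{J}) and $J\lesssim\eta$, rescaled rates above $L$ contribute $O(\omega L^{\kappa-1})$ to the rescaled spectrum. Hence $\chi_q''(\omega/t_n)/c_n\to h_q\chi_G''(\omega)$ locally uniformly.

\begin{proof}[Proof of Theorem 2]
(a) Take $t_n=t_\beta$ and $c_n=r$. By (\ref{limit}) and (\ref{match}), each limit solves the stated equation and equals $(t/t_0)^{-a}+O(t^a)$ near $0$. It remains to prove uniqueness.

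Let $U$ and $D$ be the sum and the difference of two solutions. By (\ref{Q}),
\[
\mu U(t)D(t)+\int_0^t|\dot U(s)|\,[D(t)-D(t-s)]ds=0.
\]
Suppose $D\not\equiv0$ on $(0,t']$. Since $D(0+)=0$, the function $e^{-Lt}|D|$ has a positive maximum at some $t\in(0,t']$. At that time
\[
\mu U(t)+\int_0^t|\dot U(s)|(1-e^{-Ls})ds\le0.
\]
But $U(0+)=\infty$. So $U>0$ near $0$, and away from $0$ the integral tends to infinity uniformly as $L\to\infty$. This is a contradiction.

(b) Put $t=1/\omega$ and $P=\delta/(2\sqrt{\mu\sigma})\asymp r/t_*$. Fix a large $L$. On $[Lt_\beta,2t]$, (\ref{main}) eventually gives $J\lesssim r/L$. Then $\mu g^2=\sigma(1+O(1/L))$ by (\ref{Qg}) and (\ref{red}). From (\ref{y}), (\ref{der}) and (\ref{p}) we obtain on this interval
\[
|\dot\phi_q(s)|=h_qP\,(1+O(1/L))+O(rt_\beta^2/s^3).
\]
For $s\le Lt_\beta$ we use part (a) with $(\hat\sigma,\hat\delta)=(1,0)$. By (\ref{p}), that limit obeys $|\dot G(s)|\lesssim s^{-3}$ for $s\ge1$, so $C_+$ is finite. Put $R=C_+rt_\beta$ and $E=Pt+R/t$. Letting $L\to\infty$ gives
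\[
J_q(t)=h_q(R/t+Pt/2)+o(E),\qquad t|\dot\phi_q(ut)|=h_qPt+o(E)\quad(u=1,2).
\]
The ratio of $j(u)+e^{-u}/2$ to $(1+u^2)^{-1}$ tends to $1$ at both $0$ and $\infty$. For each $\epsilon>0$, their difference is therefore bounded by $\epsilon(1+u^2)^{-1}+C_\epsilon(e^{-u}-e^{-2u})$. Set $u=\zeta t$ and integrate against $t\rho_q$. This gives $\chi_q''(1/t)=J_q+\frac t2|\dot\phi_q|+o(E)=h_qE+o(E)$, which is (\ref{below}).
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) For $b\ge\frac12$, (\ref{laws}) gives $\delta t_\alpha\to0$. Hence $w(t_\alpha t)\to t^b$. Let $\Phi$ be a subsequential limit of $\phi(t_\alpha t)$, and $G$ the corresponding limit of $g$. For small $t$, (\ref{y}), (\ref{red}) and (\ref{vs}) give
\[
-G\asymp t^b,\qquad|\dot G|\lesssim t^{b-1},\qquad\Phi=f+hG+O(t^{2b}),\qquad N[G]=O(t^{5b/2}).
\]
By (\ref{R}), Lemma~\ref{avg} applies to $Z=-t^{-b}G$, with $k_t(u)=t^{1-b}K(t-ut)u^b$ and $e=Ct^{b/2}$. Take $t_n\to0$ along which $Z$ tends to its upper limit $z$. Parts (ii) and (i) give $Z=z+O(t^{b/2})$. After a change of time unit, $f-\Phi\sim ht^b$.

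The limit of (\ref{V}) is $\Phi_q=S[m,\Phi_q]$, where $m=F_q(\Phi;0)$ and $S[m,u]=m-\frac d{dt}(m*u)$. For decreasing $m$ and $u$ with $u(0)=f_q$,
\[
S[m,u]=(1-f_q)m+m*|\dot u|=m-m(0)u+|\dot m|*u .
\]
Let $\Psi$ be a second limit with the same normalization. Replace $\Phi(t)$ by $\Phi(\theta t)$ with $\theta>1$, which solves the same equation. Then $\Phi<\Psi$ for small $t>0$. Suppose that they first meet at time $t$, in component $q$. On $(0,t)$ we have $m<n:=F_q(\Psi;0)$. The two forms of $S$ give, at time $t$,
\[
\Phi_q=S[m,\Phi_q]<S[n,\Phi_q]\le S[n,\Psi_q]=\Psi_q,
\]
a contradiction. Letting $\theta\downarrow1$ and exchanging the roles shows that $\Phi=\Psi$.

Thus all limits agree up to the unit of time, which the choice of $t_{1/2}$ fixes. The rescaled Laplace transforms converge for $s>0$ and are locally bounded off the negative axis. By Vitali's theorem the spectra converge.

(b) Take $t_n=1/\omega$ and $c_n=\sqrt{\delta t_n}$. In the stated window $t_*\ll t_n\ll t_\alpha$ and $r\ll c_n$. By (\ref{vs}) and (\ref{limit}), every limit satisfies $N[G]=-t$ and $c\sqrt t\le-G\le C\sqrt t$ on $(0,\infty)$. The set of all such solutions with completely monotone $-\dot G$ is compact. It is invariant under $G\mapsto G(Lt)/\sqrt L$.

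Choose an element that maximizes $B=-G(1)$. Then $G\ge-B\sqrt t$ everywhere, with equality at $t=1$. Identity (\ref{R}) with $\xi=\frac12$ gives $(\lambda-\pi/4)B^2\le1$. A minimizing element gives the reverse inequality. So the set consists of $G=-\sqrt{t/(\lambda-\pi/4)}$ alone. The spectrum of $-\sqrt t$ is $\sqrt{\pi/(8\omega)}$, which proves (\ref{flank}).

The window is present when $\delta\gg\Omega$. For $b<\frac12$ this is equivalent to $\delta\gg\sigma_-^\gamma$. By (\ref{main}), limiting $\alpha$-peaks have a high-frequency flank $\asymp\omega^{-1/2}$ in this case, and $\asymp\omega^{-b}$ when $\delta\ll\sigma_-^\gamma$. No single master function has both.
\end{proof}

\paragraph{Comparison with the idealized analysis.}
For $\sigma<0$ and $\delta\to0$, the laws (\ref{laws}) have the exponents of (\ref{ideal}). The minimum leaves these laws at $|\sigma|\asymp\delta^{2a/(1+2a)}$. Further below $T_c$, (\ref{below}) shows that the interpolation (\ref{interp}) becomes asymptotically exact once both its exponents are replaced by $1$.

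The time $t_*$ cancels in the ratio of the first two laws in (\ref{laws}):
\[
(\omega_{\min}/\chi''_{\min})^{2a/(1-a)}\asymp|\sigma|+\delta^{2a/(1+2a)} .
\]
In the regime of Theorem~2(b), the left side equals $(2h_qC_+)^{-2a/(1-a)}\sigma\,(1+o(1))$. A plot of $(\nu_{\min}/\varepsilon''_{\min})^{2a/(1-a)}$ against $T$ is therefore asymptotically a straight line in this regime. It extrapolates to $T_c$ from below, however $\delta$ depends on temperature. The product $\omega_{\min}\chi''_{\min}\sim h_q\delta/\sqrt{\mu\sigma}$ then measures the hopping rate.

At $T_c$ the third law in (\ref{laws}) reads
\[
\omega_{\max}\asymp\begin{cases}\delta^{(a+b)/(b+2ab)},&\lambda<\pi/4,\\ \delta\ln(1/\delta),&\lambda=\pi/4,\\ \delta,&\lambda>\pi/4.\end{cases}
\]
The materials of \cite{Schneider} lie on both sides of $\pi/4\approx0.785$. Glycerol ($\lambda=0.705$) and CKN ($0.76$) are below it. PC, quoted with $\lambda=0.76$ and $b=0.5$, is at or just below it. CRN ($0.91$) is above it. For that value the model requires the exponent of the $\alpha$-flank to change from $b$ to $\frac12$ near $|\sigma|^\gamma\asymp\delta$, where the minimum still follows (\ref{ideal}). Theorem~2 also shows that all probes share the same limiting spectrum in the minimum region, even if their $d_q$ differ. Within this model, the probe dependence of $\nu_{\min}$ found in \cite{Schneider} is therefore not a leading-order effect of hopping.

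These statements concern (\ref{eom}) for small $\sigma$ and $\delta$, and no data have been refitted. We have not computed the constants in Theorem~1 or shown that the minimizer is unique. The equations contain no inertia, and hence no boson peak. Constant hopping rates are also an approximation, and the fits of \cite{GV} that use them fail for PC below $T_c$ at frequencies under 1\,GHz.

\begin{thebibliography}{99}
\bibitem{Goetze} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, 2009).
\bibitem{Schneider} U. Schneider, P. Lunkenheimer, R. Brand and A. Loidl, arXiv:cond-mat/9904337.
\bibitem{Das} S. P. Das and G. F. Mazenko, Phys. Rev. A {\bf34}, 2265 (1986).
\bibitem{GS} W. G\"otze and L. Sj\"ogren, Z. Phys. B {\bf65}, 415 (1987); J. Phys. C {\bf21}, 3407 (1988).
\bibitem{Fuchs} M. Fuchs, W. G\"otze, S. Hildebrand and A. Latz, J. Phys.: Condens. Matter {\bf4}, 7709 (1992).
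\bibitem{Cummins} H. Z. Cummins \emph{et al.}, Phys. Rev. E {\bf47}, 4223 (1993).
\bibitem{GV} W. G\"otze and Th. Voigtmann, Phys. Rev. E {\bf61}, 4133 (2000), arXiv:cond-mat/0001188.
\bibitem{later} S. M. Bhattacharyya, B. Bagchi and P. G. Wolynes, arXiv:cond-mat/0505030 and cond-mat/0702435; S.-H. Chong, arXiv:0807.4274; T. Rizzo, EPL {\bf106}, 56003 (2014).
\bibitem{GS95} W. G\"otze and L. Sj\"ogren, J. Math. Anal. Appl. {\bf195}, 230 (1995); T. Franosch and Th. Voigtmann, J. Stat. Phys. {\bf109}, 237 (2002).
\bibitem{recent} G. Jung, Th. Voigtmann and T. Franosch, arXiv:2005.13347; C. Luo and L. M. C. Janssen, arXiv:2008.10550.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed. (de Gruyter, 2012).
\end{thebibliography}

\end{document}
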